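\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ms}{\mathsf}

\begin{document}

\title{Exact growth coefficient of Renyi entanglement entropy in random quantum circuits with charge conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading asymptotics of the Renyi entanglement entropy $R_\alpha$ in the Haar-random circuit of spin-$1/2$'s with a conserved charge. For a product initial state of filling $\nu$ and every $1<\alpha\le\infty$, we prove that $R_\alpha/\sqrt t$ converges in mean to $\frac{\alpha}{\alpha-1}\Li_{3/2}(4\nu(1-\nu))/\sqrt\pi$. At half filling, a typical circuit thus has $R_\alpha\sim\frac{\alpha}{\alpha-1}\zeta(3/2)\sqrt{t/\pi}$. No assumption on transport is made.
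\end{abstract}

\section{Introduction}

Random circuits with a conserved charge are the simplest models in which quantum chaos coexists with diffusion \cite{KVH18,RPv18}. In these models the conservation law slows down the Renyi entanglement entropies of index $\alpha>1$. The reason is that a region without charges, called a void, generates no entanglement until diffusion fills it.

Huang \cite{Hua19} turned this observation into the bound $R_\alpha\le\frac{\alpha}{\alpha-1}O(\sqrt{t\ln t})$ for diffusive circuits and random $\sigma_x$-basis initial states. He later treated qudits and verified the diffusion hypothesis for Haar-random circuits \cite{Hua20}. Rakovszky, Pollmann, and von Keyserlingk \cite{RPv19} observed $\sqrt t$ growth numerically, and Zhou and Ludwig \cite{ZL20} supported it by bounding a circuit-averaged amplitude. Recently, Lastres and Moudgalya \cite{LM26} described the growth by a time-dependent variational approximation to the replica dynamics. To our knowledge, no previous work proves that $R_\alpha/\sqrt t$ converges or identifies its exact limit.

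We do both, for all $\alpha>1$ and all fillings. The result concerns the entropy of a typical circuit, rather than the logarithm of an averaged purity. The proof shows that, to leading exponential order, the largest eigenvalue of the reduced density matrix equals the probability that no particle of a classical exclusion process reaches the cut. This target survival problem was studied in continuous time by Meerson, Vilenkin, and Krapivsky \cite{MVK14}. Its exponent at fillings up to $1/2$ was inferred by Grabsch et al.\ \cite{GMM+24} from a perturbative calculation. The constant below agrees with their formula, which we do not assume.

The main work is to connect the two problems without losing a constant factor. Histories without voids contribute negligibly. A void that moves, jumps, or turns into a fully occupied region is no cheaper than one resting at the cut. Finally, quantum interference in a typical circuit does not change the exponent.

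\section{Preliminaries}

Logarithms are natural. Constants $c,C>0$ may depend on parameters that have already been fixed, but not on $t$, which is always large.

\begin{definition}[entanglement entropy]
Regard a bipartite vector $\psi$ as a matrix with Schatten norms $\|\psi\|_q$. If $\psi$ is a unit vector with reduced density matrix $\rho_A$, then for $1<\alpha\le\infty$
\begin{equation}\label{renyi}
R_\alpha=\frac{\ln\tr\rho_A^\alpha}{1-\alpha}=-\frac{2\alpha}{\alpha-1}\ln\|\psi\|_{2\alpha},\qquad R_\infty=-\ln\Lambda_1,
\end{equation}
where $\Lambda_1$ is the largest eigenvalue of $\rho_A$ and $\frac\alpha{\alpha-1}:=1$ for $\alpha=\infty$. In particular, $R_\alpha\le\frac{\alpha}{\alpha-1}R_\infty$.
\end{definition}

\begin{definition}[random circuit with charge conservation]
On a chain of $2n$ spins, one time step consists of a layer of gates on the bonds $(2i-1,2i)$ followed by a layer on the bonds $(2i,2i+1)$. The gates are independent. Each is the direct sum of a uniform phase on $|00\rangle$, a Haar unitary on the span of $|01\rangle,|10\rangle$, and a uniform phase on $|11\rangle$, all three independent. We write $\E$ for the circuit average. The initial state is
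\begin{equation}\label{init}
\psi_0=\bigotimes_x\big(\sqrt{1-\nu}\,|0\rangle+e^{i\vartheta_x}\sqrt\nu\,|1\rangle\big),\qquad 0<\nu<1,
\end{equation}
with arbitrary phases $\vartheta_x$, and $\psi_s$ is the state after $s$ steps.
\end{definition}

\begin{definition}[exclusion process]
Start from independent occupations $\eta_0(x)\in\{0,1\}$ of mean $\nu$, and let each gate exchange its two occupations with probability $1/2$. We write $\eta_s$ for the configuration after $s$ steps and $\bP,\bE$ for the law of the path. The Bernoulli measure is stationary. Put $\sigma(\rho)=\rho(1-\rho)$.
\end{definition}

Inserting the computational basis between layers writes $\psi_t$ as a sum over paths. For a set $\mathcal A$ of paths, let $\psi^{\mathcal A}$ be the corresponding partial sum.

\begin{lemma}\label{paths}
$\E\|\psi^{\mathcal A}\|_2^2=\bP(\mathcal A)$.
\end{lemma}
\begin{proof}
Inserting independent uniform phases on the input legs of the gates preserves the ensemble, so cross terms between distinct paths vanish. Each entry of a Haar unitary of order $2$ has mean square $1/2$.
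\end{proof}

We use two published inequalities.

\begin{lemma}[detectability lemma \cite{AAV16}]\label{DL}
Let $H=\sum_ih_i$ be a sum of projectors, each commuting with all but two of the others. Let $\Pi$ be the product of the $1-h_i$ in any order. Then
\[
\|\Pi f\|^2+\tfrac14\langle\Pi f,H\Pi f\rangle\le\|f\|^2 .
\]
\end{lemma}

For the exclusion process, take $h_x=(1-\pi_{x,x+1})/2$ on $L^2$ of the Bernoulli measure, where $\pi$ exchanges two sites. Iterating Lemma \ref{DL} gives, for a function $D\ge0$ and a set $J$ of positive times,
\begin{equation}\label{FK}
D^2\le1+\gamma+H/4\quad\Longrightarrow\quad\bE\prod_{s\in J}D(\eta_s)\le(1+\gamma)^{|J|/2}.
\end{equation}
We write $H_I$ for the sum over the bonds of an interval $I$.

\begin{lemma}[logarithmic Sobolev inequality \cite{Yau97,LY98}]\label{LSI}
For the uniform measure on configurations of $I$ with any fixed particle number, $\operatorname{Ent}(f^2)\le C|I|^2\langle f,H_If\rangle$ with an absolute constant $C$. In particular, the gap of $H_I$ is at least $c|I|^{-2}$.
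\end{lemma}

\section{Results}

\begin{theorem}\label{main}
Fix $0<\nu<1$ and $1<\alpha\le\infty$, and put
\[
\kappa=\frac{\Li_{3/2}(4\nu(1-\nu))}{\sqrt\pi}=\frac1{\sqrt\pi}\sum_{k\ge1}\frac{(4\nu(1-\nu))^k}{k^{3/2}} .
\]
Let $R_\alpha$ be the entropy of $\psi_t$ across a cut with more than $2t$ spins on each side. Then
\begin{equation}
\lim_{t\to\infty}\E\left|\frac{R_\alpha}{\sqrt t}-\frac{\alpha}{\alpha-1}\,\kappa\right|=0 .
\end{equation}
Moreover, for every $\epsilon>0$, the probability that $R_\alpha\le\frac\alpha{\alpha-1}(\kappa-\epsilon)\sqrt t$ is at most $e^{-c\sqrt t}$.
\end{theorem}

Setting $\nu=1/2$ covers the initial states of \cite{Hua19}.

\begin{corollary}
For every product state in the $\sigma_x$ basis, $R_\alpha/\sqrt t\to\frac{\alpha}{\alpha-1}\zeta(3/2)/\sqrt\pi$ in mean and in probability, where $\zeta(3/2)/\sqrt\pi\approx1.474$.
\end{corollary}

\subsection{Proof of the theorem}

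Flipping all spins, we may assume $\nu\le1/2$. Call the $t$ gates that cross the cut \emph{cut gates}. Gates outside their past light cone can be postponed to the end, where they do not affect the entanglement. We may therefore choose the length of the chain. Let $\ell$ be the least power of two with $\ell\ge\ln^7t$, and let $n$ be the least power of two with $n\ge4\ell t$. The cut is the bond $(n,n+1)$ or $(n+1,n+2)$, according to its parity.

Divide the chain into \emph{segments} of $\ell$ sites. Given $0<\delta<1/4$, a segment is a \emph{void} if its density is at most $\delta$ or at least $1-\delta$. Let $W_s$ be the union of the $4(t-s)$ central segments, and let $t_0=\lceil\sqrt t\rceil$. A time $s$ with $t_0<s<t$ is \emph{void-free} if $\eta_s$ has no void in $W_s$. Define
\[
\cG=\{\text{fewer than $t/\ln t$ times are void-free}\},\qquad
\cS=\{\text{every cut gate has input }00\}.
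\]
By the light cone, these events are unchanged if the chain is closed into a ring.

A \emph{tilt} of the process on the ring consists of a probability density $\cL_0(\eta_0)$ and a deterministic bias $a_j$ for each gate $j$. Under the tilt, a lone particle leaves gate $j$ on the right with probability $(1+a_j)/2$. The likelihood ratio is $\cL=\cL_0\prod(1\pm a_j)$, with one factor for each singly occupied gate. A family of tilts is \emph{weak} if, for one constant $C$, each member has $|a_j|\le C/\sqrt t$ and has its biased gates within $C$ spatial intervals of length $C\sqrt t$.

The following four propositions are proved in the next four subsections.

\begin{proposition}\label{P1}
For each fixed $\delta$, both $\E\|\psi^{\cG^c}\|_4^4$ and $\bP(\cS\setminus\cG)$ are at most $e^{-t^{0.9}}$.
\end{proposition}

\begin{proposition}\label{P2}
For each $\epsilon>0$, there are $\delta$ and a weak family of $\poly(t)$ tilts such that
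\[
\bP\big(\cG,\ \max\cL<e^{(\kappa-\epsilon)\sqrt t}\big)\le e^{-(\kappa+1)\sqrt t},
\]
where the maximum is over the family.
\end{proposition}

\begin{proposition}\label{P3}
$\bP(\cS)\ge e^{-(\kappa+o(1))\sqrt t}$.
\end{proposition}

\begin{proposition}\label{P4}
Uniformly over a weak family of tilts, $\E\ln\Lambda_1\ge2\ln\bE[1_\cS\sqrt\cL]-o(\sqrt t)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bE\cL=1$, Proposition \ref{P2} gives $\bP(\cG)\le\poly(t)e^{-(\kappa-\epsilon)\sqrt t}$. Apply Lemma \ref{paths}, Proposition \ref{P1}, and Markov's inequality. Except with probability $e^{-c\sqrt t}$,
\[
\|\psi^\cG\|_2^2\le e^{-(\kappa-2\epsilon)\sqrt t},\qquad\|\psi^{\cG^c}\|_4\le e^{-t^{0.8}},\qquad\|\psi^{\cG^c}\|_2\le2 .
\]
Monotonicity of Schatten norms for $\alpha\ge2$, and H\"older interpolation for $1<\alpha<2$, give $\|\psi^{\cG^c}\|_{2\alpha}\le e^{-ct^{0.8}}$. Hence
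\[
\|\psi_t\|_{2\alpha}\le\|\psi^\cG\|_2+\|\psi^{\cG^c}\|_{2\alpha}\le2e^{-(\kappa-2\epsilon)\sqrt t/2}.
\]
By (\ref{renyi}), this proves the last assertion of the theorem.

Conversely, by Propositions \ref{P1}--\ref{P3} and the pigeonhole principle, some tilt in the family satisfies
\[
\bP\big(\cS,\ \cL\ge e^{(\kappa-\epsilon)\sqrt t}\big)\ge e^{-(\kappa+o(1))\sqrt t}.
\]
Proposition \ref{P4} then gives $\E R_\infty\le(\kappa+\epsilon+o(1))\sqrt t$. Thus $\limsup\E R_\alpha/\sqrt t\le\frac\alpha{\alpha-1}\kappa$. Since $R_\alpha\ge0$, this and the lower bound in probability imply convergence in mean.
\end{proof}

\subsection{Histories without voids}

We use operators on two copies of the chain, with the Hilbert--Schmidt inner product, as in \cite{KVH18,RPv18}. Averaging conjugation by a doubled gate is an orthogonal projector $1-h_{x,x+1}$. Let $H=\sum_xh_{x,x+1}$, and let $\Pi$ be the average of one time step. A \emph{word} is a tensor product of single-site matrix units. Six of these units get names:
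\begin{gather*}
\ms E=|00\rangle\langle00|,\quad\ms F=|11\rangle\langle11|,\quad\ms X_1=|10\rangle\langle10|,\quad\ms X_2=|01\rangle\langle01|,\\
\ms Y_1=|10\rangle\langle01|,\quad\ms Y_2=|01\rangle\langle10| .
\end{gather*}
On an interval, let $P_a$ project onto charge $a$. Put $I_{ab}=P_a\otimes P_b$ and $S_{ab}=I_{ab}\,\mathrm{SWAP}$, where SWAP exchanges the copies. Then $I_{ab}$ is the sum of all words in $\ms E,\ms F,\ms X$ whose kets have charges $a,b$. The same holds for $S_{ab}$ with $\ms Y$ in place of $\ms X$.

By Schur's lemma, the two-site operators $I_{ab},S_{ab}$ span the kernel of $h$. Therefore $h$ fixes every two-site word that contains an unnamed unit, every word that contains both an $\ms X$ and a $\ms Y$, and the vector
\begin{equation}\label{rel}
\ms{EF}+\ms{FE}-\ms X_1\ms X_2-\ms X_2\ms X_1-\ms Y_1\ms Y_2-\ms Y_2\ms Y_1 .
\end{equation}

\begin{lemma}\label{gap}
On $m\ge2$ sites, the kernel of $H$ is spanned by the $I_{ab}$ and $S_{ab}$. Its projector $G$ satisfies $H\ge m^{-C}(1-G)$ and $G\le2\sum_X|X\rangle\langle X|$, where $X$ runs over the normalized $I_{ab}$ and $S_{ab}$.
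\end{lemma}
\begin{proof}
Given $f$, put $e=\langle f,Hf\rangle^{1/2}$. Call a change of norm at most $m^Ce$ \emph{small}. We make a bounded number of small changes, each of which keeps all $\|h_{x,x+1}f\|$ below $m^Ce$.

First delete the words with unnamed units. The exchange of neighboring sites is a charge-conserving gate, and any permutation is a product of at most $m^2$ such exchanges. Hence symmetrizing $f$ over the sites is a small change. Now all pairs of sites are equivalent, so deleting the words that contain both an $\ms X$ and a $\ms Y$ is also small. The remaining coefficients depend only on the numbers of letters, and (\ref{rel}) gives
\begin{equation}\label{rel2}
\sum_{|w|=m-2}|f(w\ms{EF})-f(w\ms X_1\ms X_2)-f(w\ms Y_1\ms Y_2)|^2\le m^Ce^2 .
\end{equation}

Fix $a,b$ and consider the words containing an $\ms X$. Those with $k$ letters $\ms F$ have a common coefficient $f_k$, and their number is
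\[
\mu_k=\frac{m!}{k!\,(a-k)!\,(b-k)!\,(m-a-b+k)!}.
\]
By (\ref{rel2}), $\max(\mu_k,\mu_{k+1})|f_{k+1}-f_k|^2\le m^Ce^2$ for consecutive allowed values of $k$. The sequence $\mu_k$ is log-concave. Summing differences toward its mode shows that making $f_k$ constant is a small change. The same applies to $\ms Y$.

After subtracting multiples of $I_{ab}$ and $S_{ab}$, only words in $\ms E,\ms F$ remain. By (\ref{rel2}), those containing both letters have small total norm. The other two are $I_{00}$ and $I_{mm}$. Thus $f$ is within $m^Ce$ of the stated span, which $H$ annihilates.

Finally, the spanning vectors are orthogonal except for the pairs $I_{aa},S_{aa}$. These either coincide or have normalized overlap $\binom ma^{-1}\le1/2$.
\end{proof}

Let $\omega$ be two copies of the Bernoulli density matrix of filling $\nu$, and set $\Gamma X=\omega^{1/4}X\omega^{1/4}$. This map is diagonal on words and commutes with every $h$. Define $f_s=\Gamma^{-1}\E(|\psi_s\rangle\langle\psi_s|)^{\otimes2}$. Initially $\|f_0\|\le C^n$, which is too large for our purpose. A short evolution reduces it.

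\begin{lemma}\label{nash}
$\|f_{t_0}\|\le\exp(t^{1-c})$.
\end{lemma}
\begin{proof}
Divide the chain into blocks of $m$ sites, where $m$ is a power of two of order $t^{c_1}$ and $c_1$ is small. Put $j=\lceil n/m^2\rceil$. Let $Q$ project onto the subspace in which at most $j$ blocks lie outside the range of $G$. The gates joining different blocks act last in a time step and cannot increase the norm. Lemmas \ref{DL} and \ref{gap}, applied in each block, therefore give
\begin{equation}\label{iter}
\|f_{s+1}\|^2\le\|Qf_s\|^2+(1-m^{-C})^j\|f_s\|^2 .
\end{equation}

Let $X$ be a tensor product of arbitrary words on $j$ blocks and of normalized $I_{ab}$ or $S_{ab}$ on the other blocks. Let $\mathbf a,\mathbf b$ list the charges of those other blocks, and let $\mathbf a',\mathbf b'$ be the lists with entries exchanged on the blocks of type $S$. Put $q_{\mathbf a}=\|P_{\mathbf a}\psi_s\|^2$. Its mean $\bar q_{\mathbf a}$ is the Bernoulli probability of $\mathbf a$, so $\bar q_{\mathbf a}\bar q_{\mathbf b}=\bar q_{\mathbf a'}\bar q_{\mathbf b'}$. Cauchy--Schwarz gives
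\[
|\langle X,f_s\rangle|\le C^{mj}\,\frac{\E(q_{\mathbf a}q_{\mathbf b}q_{\mathbf a'}q_{\mathbf b'})^{1/2}}{(\bar q_{\mathbf a}\bar q_{\mathbf b})^{1/2}}\le C^{mj}.
\]
In the last step we used $q\le1$ to lower the exponent to $1/4$, and then H\"older's inequality.

Summing over $X$ and using the upper bound on $G$ yields $\|Qf_s\|^2\le\exp(Cn\ln m/m)$. For small $c_1$ we have $m^{-C}jt_0\gg n$. Iterating (\ref{iter}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Call a word on two adjacent segments \emph{bad} if either of the following holds:
\begin{itemize}
\item it contains both an $\ms X$ and a $\ms Y$;
\item one segment contains only $\ms E,\ms F$, with the fraction of $\ms F$ in $(\delta,1-\delta)$.
\end{itemize}
In a normalized $I_{ab}$ or $S_{ab}$, bad words have weight at most $2\cdot2^{-\delta\ell}$. Indeed, the two kets are independent and uniform, and they would have to agree on a segment that is not a void. By Lemma \ref{gap},
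\begin{equation}\label{bad}
1_{\rm bad}\le2\|1_{\rm bad}G\|^2+2(1-G)\le t^{-20}+\poly(\ell)H_{\text{two segments}} .
\end{equation}

A word specifies four configurations, two kets and two bras. Let $V_s$ indicate that at least one of them has no void in $W_s$. Consider a word in the six letters that has no $\ms X$ in the first segment of $W_s$ and no $\ms Y$ in the last. If $V_s=1$, some adjacent pair is bad. Otherwise every segment would contain an $\ms X$ or a $\ms Y$, the type could not change between neighbors, and yet the two end segments would have different types. On the span of such words, (\ref{bad}) gives
\begin{equation}\label{wall}
V_s\le t^{-10}+\poly(\ell)H
\end{equation}
as quadratic forms.

Let $\psi(z)$ be the path sum with a factor $z$ for each void-free time. Let $S_A$ swap the two copies of the left subsystem. Then
\[
\E\|\psi(z)\|_4^4=\langle\Gamma S_A,\ \Pi D_{t-1}\Pi\cdots D_{t_0+1}\Pi f_{t_0}\rangle .
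\]
Here $D_s$ is diagonal on words and supported in $W_s$. For $|z|=e^\lambda\ge1$, it satisfies $|D_s|^2\le1+(e^{8\lambda}-1)V_s$.

Evolve the unit vector $\Gamma S_A$ backward. When $D_s^\dagger$ is reached, the vector is still a weighted swap on the first segment of $W_s$ and a weighted identity on the last. This is because the windows grow by $2\ell$ sites on each side per step, while the light cone grows by two. So (\ref{wall}) applies. For a suitable $\lambda=1/\poly(\ell)$, Lemma \ref{DL} shows that each factor $D_s^\dagger\Pi^\dagger$ multiplies the squared norm by at most $1+t^{-10}$. Hence $\E\|\psi(z)\|_4^4\le2\|f_{t_0}\|$.

The vector $\psi^{\cG^c}$ is the sum of the coefficients of $z^k$ with $k\ge t/\ln t$. Cauchy's formula for the norm $(\E\|\cdot\|_4^4)^{1/4}$ and Lemma \ref{nash} give
\[
\E\|\psi^{\cG^c}\|_4^4\le2t^4\exp(t^{1-c}-4\lambda t/\ln t)\le e^{-t^{0.9}} .
\]

For the classical estimate, let $V$ indicate that the segment $I$ starting at $n+1$ has density above $\delta$. Write $\eta=\eta(n+1)$, and let $G$ now average over permutations of $I$. In a sector with $V=1$,
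\[
\sqrt\delta\,\|Gf\|\le\|\eta Gf\|\le\|\eta f\|+\|(1-G)f\| .
\]
The gap of $H_I$ thus gives $V\le\poly(\ell)(\eta+H)$. Consequently $D=(1-\eta)e^{\lambda V}$ satisfies (\ref{FK}) with $\gamma=0$ for some $\lambda=1/\poly(\ell)$. On $\cS$ we have $\eta_s(n+1)=0$ for $0<s<t$, and on $\cG^c$ we have $V=1$ at least $t/\ln t$ times. So $\bP(\cS\setminus\cG)\le e^{-\lambda t/\ln t}$.
\end{proof}

\subsection{The cost of keeping a void}

We bound this cost with a function of the local density alone, so that the position of the void plays no role. The function is built from a solution of the macroscopic fluctuation equations. The linear system (\ref{lax}) is the zero-spectral-parameter case of the one used for those equations in \cite{MMS22}; see also \cite{KL21}. Below, $\tau\in[0,1]$ is rescaled time and a dot denotes $\partial_\tau$.

\begin{lemma}\label{cal}
For each $\epsilon>0$, there are $\nu_1\in(0,\nu)$ and a function $g(\rho,\tau)$ on $[0,1]^2$, with $\dot g$ and all $\rho$-derivatives continuous, such that the following hold. The function is symmetric under $\rho\mapsto1-\rho$ and vanishes for $\rho\in[\nu_1,1-\nu_1]$. It satisfies $0\le g_{\rho\rho}\le1/\sigma$ and $\dot g\le0$. Finally,
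\begin{equation}\label{action}
4\int_0^1\!\!\int_0^{\nu_1}\sqrt{-\dot g\,(g_{\rho\rho}-\sigma g_{\rho\rho}^2)}\;d\rho\,d\tau\ge\kappa-\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu_1$ slightly below $\nu$. Put $r=2\sqrt{\sigma(\nu_1)}<1$ and $\bar r=\sqrt{1-r^2}=1-2\nu_1$. Let $w_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/4\tau}$. For $0<\tau<1$ and real $\xi_1,\xi_2$, define matrix operators on functions on $\mathbb R$ by
\[
K=r\begin{pmatrix}0&w_\tau*\\w_{1-\tau}*&0\end{pmatrix},\qquad
\Theta=\diag(1_{y>\xi_1},1_{y>\xi_2}),\qquad R=\sum_{k\ge0}(K\Theta)^kK .
\]
The series converges with its derivatives because $r<1$. It counts Gaussian walks that alternate between two types, with type $i$ staying above $\xi_i$. For a constant vector $\mathbf c$, let $q=\mathbf c+R\Theta\mathbf c$, so that $q=\mathbf c+K\Theta q$. Set
\[
u=R_{12}(\xi_1,\xi_2),\qquad v=R_{21}(\xi_2,\xi_1),\qquad\phi_i=q_i(\xi_i).
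\]
These depend only on $\tau$ and $x=\xi_2-\xi_1$, and a prime will denote $\partial_x$. The functions $u,v$ are positive and tend to zero as $|x|\to\infty$, locally uniformly in $\tau$. Reversing the walks shows that they are even in $x$.

\emph{Differential equations.} We claim that
\begin{equation}\label{lax}
\phi'=\begin{pmatrix}0&-u\\v&0\end{pmatrix}\phi,\qquad
\dot\phi=\begin{pmatrix}uv&-u'\\-v'&-uv\end{pmatrix}\phi .
\end{equation}
Moving a barrier gives
\[
\partial_{\xi_i}R(y,y')=-R_{\cdot i}(y,\xi_i)R_{i\cdot}(\xi_i,y'),\qquad
\partial_{\xi_i}q(y)=-R_{\cdot i}(y,\xi_i)\phi_i ,
\]
which proves the first equation. For the second, $\dot K=[\Sigma\partial_y^2,K]$ with $\Sigma=\diag(1,0)$. Hence $\dot q-\Sigma\partial_y^2q=-R\Sigma[\partial_y^2,\Theta]q$. The second component at $y=\xi_2$ reads
\[
\dot\phi_2=\partial_{y'}R_{21}(\xi_2,\xi_1)\,\phi_1-v\,\partial_yq_1(\xi_1).
\]
Write $R_{11}=R_{11}(\xi_1,\xi_1)$. Taking the total $\xi_1$-derivatives of $v$ and $\phi_1$ gives
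\[
\partial_{y'}R_{21}(\xi_2,\xi_1)=-v'+vR_{11},\qquad\partial_yq_1(\xi_1)=u\phi_2+R_{11}\phi_1 .
\]
So $\dot\phi_2=-v'\phi_1-uv\phi_2$. Exchanging the types, with $(x,\tau)\mapsto(-x,1-\tau)$, gives $\dot\phi_1$.

\emph{Limits.} We have $R_{11}'=-uv$ and $R_{11}\to0$ as $x\to+\infty$. As $x\to-\infty$, $R_{11}$ counts closed walks with step density $w_1$ that stay above their starting point. Exactly one cyclic shift of a closed walk has this property. Therefore
\begin{equation}\label{mass}
\int_{\mathbb R}uv\,dx=\sum_{k\ge1}\frac{r^{2k}w_k(0)}k=\frac{\Li_{3/2}(r^2)}{2\sqrt\pi}.
\end{equation}
Let $Q(x,\tau)$ be the matrix whose columns are the solutions $\phi$ for $\mathbf c=(1,0)$ and $\mathbf c=(0,1)$. Its entries are positive. By Sparre Andersen's theorem \cite{Fel71}, a continuous symmetric walk stays positive for $k$ steps with probability $\binom{2k}k4^{-k}$. This gives, for every $\tau$,
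\[
Q(+\infty)=\begin{pmatrix}1&0\\r/\bar r&1/\bar r\end{pmatrix},\qquad
Q(-\infty)=\begin{pmatrix}1/\bar r&r/\bar r\\0&1\end{pmatrix},\qquad
Q(+\infty)Q(-\infty)^{-1}=\begin{pmatrix}\bar r&-r\\r&\bar r\end{pmatrix}.
\]

\emph{The density profile.} Define
\[
\begin{pmatrix}\ms a&-\ms b\\\ms c&\ms d\end{pmatrix}=Q(x,\tau)Q(0,1/2)^{-1}.
\]
The system (\ref{lax}) is traceless, so $\ms{ad}+\ms{bc}=1$. At $x=0$ we have $u'=v'=0$, and hence $\ms b=\ms c=0$ and $\ms a,\ms d>0$ there for all $\tau$.

All four entries are positive for $x>0$. To see this, take a positive solution $\phi$. By evenness, $(\phi_1(-x),-\phi_2(-x))$ also solves the $x$-equation. The Wronskians $\ms a\phi_2(x)-\ms c\phi_1(x)$ and $\ms d\phi_1(-x)-\ms b\phi_2(-x)$ are then positive constants in $x$. So $\ms a,\ms d$ stay positive while $\ms b,\ms c\ge0$, and $\ms b'=u\ms d$, $\ms c'=v\ms a$ complete the argument.

At $\tau=1/2$, evenness also identifies the upper left entry of $Q(+\infty)Q(-\infty)^{-1}$ with $\ms{ad}-\ms{bc}$ at $x=+\infty$. Thus $\ms{bc}\to(1-\bar r)/2=\nu_1$.

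For $x>0$, put $\rho=\ms{bc}$ and $p=\ln(\ms c/\ms d)$. From (\ref{lax}),
\[
\rho'=u\ms{cd}+v\ms{ab},\quad\dot\rho=u'\ms{cd}-v'\ms{ab},\quad p'=\frac v{\ms{cd}},\quad\dot p=-\frac{v'}{\ms{cd}},\quad\sigma(\rho)=\ms{abcd}.
\]
Hence $\rho$ increases from $0$ to $\nu_1$, and
\[
p'\rho'-\sigma p'^2=uv,\qquad\dot p\rho'-p'\dot\rho=-(uv)' .
\]

\emph{The function $g$.} The limit $p(+\infty)$ does not depend on $\tau$. Define $g$ for $\rho<\nu_1$ by $g_\rho(\rho(x,\tau),\tau)=p(x,\tau)-p(+\infty)$, and set $g=0$ for $\rho\ge\nu_1$, with $g$ continuous. The last two identities give
\[
g_{\rho\rho}=p'/\rho'\in(0,1/\sigma),\qquad g_{\rho\rho}-\sigma g_{\rho\rho}^2=uv/\rho'^2,\qquad\dot g=-uv .
\]
So the left side of (\ref{action}) equals $4\int_0^1\int_0^\infty uv\,dx\,d\tau=\Li_{3/2}(r^2)/\sqrt\pi$ by (\ref{mass}). This tends to $\kappa$ as $\nu_1\uparrow\nu$.

To obtain regularity, replace $g$ by a smooth average of $g(\rho+y,\gamma+(1-2\gamma)\tau)$ over $y\in[\gamma,2\gamma]$. The inequalities are preserved because $\sigma$ increases on $[0,1/2]$. By Fatou's lemma, the loss in (\ref{action}) is arbitrarily small as $\gamma\to0$. Finally, add the reflection of $g$ about $\rho=1/2$.
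\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We follow the exponential tilting method of \cite{KOV89}. Fix $g$ from Lemma \ref{cal} with accuracy $\epsilon/2$. We then choose, in this order, small $\delta$, small $\epsilon_1$, large $M$, small $\gamma$, and large $K$.

Use the coordinates $X=x/\sqrt t$ and $\tau=s/t$ on the ring. Divide the ring into \emph{cells} of $L$ sites, where $L$ is a power of two with $\epsilon_1\le L/\sqrt t<2\epsilon_1$. Let $\varphi\le2/\epsilon_1$ be a smooth even probability density supported on $[-\epsilon_1/2,\epsilon_1/2]$. Put
\[
\rho_\tau=\varphi*\eta_{\lfloor\tau t\rfloor},\qquad\tau_k=k/K,\qquad\rho^k=\rho_{\tau_k},\qquad\chi(x)=\tfrac12 1_{\eta(x)\ne\eta(x+1)} .
\]
Call $[\tau_{k-1},\tau_k]$ the $k$th \emph{slab}. Each of the following statements fails with probability at most $e^{-(\kappa+2)\sqrt t}$.

\smallskip
(i) \emph{On $\cG$, at all but $2\delta t$ times some cell has density outside $(2\delta,1-2\delta)$.}

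Let $V$ indicate that some segment is a void although no cell has such a density. If $V=1$, then for some $1\le j\le\ln t$ there is a dyadic interval $I$ of length $2^{1-j}L\ge\ell$ whose density differs from that of one of its halves by at least $\delta/2j^2$. At fixed particle number in $I$, Hoeffding's inequality bounds the probability of this event $E_I$ by $e^{-2\theta}$, where $\theta=c\delta^2|I|/j^4\ge c\ln^3t$. The entropy inequality and Lemma \ref{LSI} give
\[
\theta1_{E_I}\le C|I|^2H_I+e^{-\theta}.
\]
Summing over $I$ and $j$ yields $V\le C\delta^{-2}LH+t^{-10}$. Apply (\ref{FK}) with $D=e^{c\delta^2V/L}$. The probability that $V=1$ at $\delta t$ or more times is at most $2e^{-c\delta^3t/L}$, which suffices for small $\epsilon_1$.

\smallskip
(ii) \emph{For each $k$, at most $M$ cells contain a point where $\rho^k\notin(\nu_1,1-\nu_1)$.}

By stationarity, each cell does so with probability at most $e^{-c\sqrt t}$. These events are independent for cells at least three apart, and there are $\poly(t)$ cells. Take $M$ large.

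\smallskip
(iii) \emph{In the $k$th slab, $\|\rho_\tau-\rho^k\|_\infty\le\gamma$.}

Assign to each particle the center of the next gate it enters. In one layer, a lone particle then moves by $\pm1$ according to a fair coin, and two particles in one gate move in opposite directions. Up to $o(1)$, the change of $\rho_\tau(X)$ within a slab is a drift $O(1/K)$ plus a martingale with $O(t^{3/2}/K)$ increments of size $O(1/t)$. Azuma's inequality gives the bound $2e^{-c\gamma^2K\sqrt t}$. Take a union bound over times and lattice points, with $K$ large.

\smallskip
(iv) \emph{For all $X$, the average of $\varphi*\chi-\sigma(\rho_\tau)$ over each slab is at most $7\gamma$.}

Let $m=\lceil1/\gamma\rceil$, and let $\bar\eta(x)$ be the density in $I=[x,x+m)$. At fixed particle number in $I$, the mean of $\chi(x)-\sigma(\bar\eta(x))$ is at most $1/m$. The gap of $H_I$ then gives the operator inequality $\chi(x)-\sigma(\bar\eta(x))\le2/m+C_mH_I$. Average it with $\varphi$ and use the concavity of $\sigma$. The function $W=\varphi*\chi(X)-\sigma(\rho_\tau(X))$ satisfies $W\le3/m+o(1)H$. Hence $D=e^{W/m}$ satisfies $D^2\le1+10/m^2+H/4$. By (\ref{FK}), the slab average of $W$ exceeds $6/m$ with probability at most $e^{-ct}$. Take a union bound over lattice points.

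\smallskip
\emph{The initial tilt.} Let $\cL_0$ be proportional to $\exp(\sqrt t\int g(\rho^0,0)\,dX)$ on configurations satisfying (ii) for $k=0$, and zero elsewhere. Its normalizing constant is at most $e^{o(\sqrt t)}$, for the following reason. Since $g_{\rho\rho}\le1/\sigma$, $g$ is bounded by the binary relative entropy $d(\rho\|\nu)$. Fix one of the $\poly(t)$ choices of $M$ cells, and divide their neighborhood into blocks of $b\asymp t^{1/4}$ sites. By convexity, the exponent is at most $\sum_{\rm blocks}b\,d(\bar\eta\|\nu)+o(\sqrt t)$, where $\bar\eta$ is the block density. The method of types gives $\bE e^{b\,d(\bar\eta\|\nu)}\le b+1$ for each of the $O(t^{1/4})$ independent blocks.

\smallskip
\emph{The biases.} Let $p_1,\dots,p_K$ be functions of $X$, bounded in $C^3$ and each supported in $3M$ cells. In slab $k$, give the gate centered at $y$ the bias $\tanh\theta$, where $2\theta=p_k(y+1)-p_k(y-1)$ in lattice units. The gate's contribution to $\ln\cL$ is then a sum of two parts. Each particle in it contributes its change of $p_k$ minus half the discrete Laplacian of $p_k$. If the gate is singly occupied, there is also a term $-\ln\cosh\theta$. Summing and expanding,
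\begin{equation}\label{lik}
\frac{\ln(\cL/\cL_0)}{\sqrt t}=\sum_{k=1}^K\left[\int p_k\,(\eta_{\tau_kt}-\eta_{\tau_{k-1}t})\,dX-\int_{\tau_{k-1}}^{\tau_k}\!\!\int(p_k''\eta+p_k'^2\chi)\,dX\,d\tau\right]+o(1).
\end{equation}
Our family is obtained by taking each $p_k$ from a $(\gamma/K)$-net of these functions in the $C^2$ norm. For each choice of cells the net has bounded size. The family is therefore weak and has $\poly(t)$ members.

Consider a path in $\cG$ that satisfies (i)--(iv). Up to an error $O(\gamma)$ in (\ref{lik}), we may choose $p_k=\varphi*g_\rho(\rho^k,\tau_k)$. The three terms in (\ref{lik}) are bounded as follows.

By convexity, the first is at least $\int[g(\rho^k,\tau_k)-g(\rho^{k-1},\tau_k)]\,dX$. By (iii) and integration by parts, the second contributes
\[
K^{-1}\Big[\int g_{\rho\rho}(\partial_X\rho^k)^2\,dX+O(\gamma)\Big].
\]
For the third, use $p_k'^2\le\varphi*(g_{\rho\rho}\partial_X\rho^k)^2$ together with (iii) and (iv). It subtracts at most
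\[
K^{-1}\Big[\int\sigma g_{\rho\rho}^2(\partial_X\rho^k)^2\,dX+O(\gamma)\Big].
\]
The implied constants do not depend on $\gamma$ or $K$. Sum over $k$. The final value of $\int g$ is nonnegative, and the initial value is compensated by $\cL_0$. We obtain
\[
\frac{\ln\cL}{\sqrt t}\ge\frac1K\sum_{k=1}^K\int\Big[-\dot g+(g_{\rho\rho}-\sigma g_{\rho\rho}^2)(\partial_X\rho^k)^2\Big]dX-O(\gamma)-o_K(1)-o(1),
\]
where $g$ is evaluated at $(\rho^k,\tau_k)$ and $o_K(1)\to0$ as $K\to\infty$.

Both terms of the integrand are nonnegative. By (i) and (iii), for all but $3\delta K$ values of $k$ the profile $\rho^k$ comes within $9\delta$ of $0$ or $1$. By (ii), it also takes a value in $(\nu_1,1-\nu_1)$. Going around the ring, it therefore crosses $[9\delta,\nu_1]$ or its mirror image twice. The arithmetic--geometric mean inequality, applied as in \cite{Mod87}, bounds the $k$th integral below by
\[
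4\int_{9\delta}^{\nu_1}\sqrt{-\dot g\,(g_{\rho\rho}-\sigma g_{\rho\rho}^2)}\;d\rho .
\]
By (\ref{action}), $\ln\cL\ge(\kappa-\epsilon)\sqrt t$ for our choice of parameters.
\end{proof}

\subsection{The survival probability}

The formula (\ref{pf}) below is a rational version of the Pfaffian formulas for triangular six-vertex models \cite{Kup02,GGMW25}. We prove the version needed here by the usual interpolation argument.

\begin{proof}[Proof of Proposition \ref{P3}]
An empty cut gate does nothing, so $\bP(\cS)=Z_t^2$. Here $Z_m$ is the probability that the end site of a half-line is empty at $m$ successive steps. If $N$ distinct initial bits are inspected there, then $Z_m=\bE(1-\nu)^N$. In particular, $Z_m$ decreases in both $m$ and $\nu$.

Only gates lying between two inspections matter. The others either preserve the initial measure or can be summed out. The remaining gates form a triangle of $m$ lines, which cross pairwise and each reflect once at the end site. Attach a parameter $x_i$ to line $i$ and define
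\begin{gather*}
R_{ij}=\frac{1-x_ix_j+(1+x_i)(1+x_j)\pi_{ij}}{2+x_i+x_j},\qquad K_i=\diag(1,x_i),\\
Z(x_1,\dots,x_m)=\langle\mathbf 1|(K_mR_{m-1,m}\cdots R_{1m})\cdots(K_2R_{12})K_1|\nu\rangle .
\end{gather*}
Here $|\nu\rangle$ is the Bernoulli measure and $\langle\mathbf 1|$ sums over configurations. Thus $Z_m=Z(0,\dots,0)$.

\emph{Symmetry and recursions.} With $u_i=\frac{1-x_i}{2(1+x_i)}$, we have $R_{ij}=R(u_i+u_j)$ for $R(u)=(u+\pi)/(u+1)$, and $K_i\propto\frac12+u_i\sigma_z$. These are the standard rational solutions of the Yang--Baxter and reflection equations \cite{Skl88}:
\begin{gather*}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u),\\
R(u_1-u_2)K_1R(u_1+u_2)K_2=K_2R(u_1+u_2)K_1R(u_1-u_2).
\end{gather*}
Every $R$ fixes $|\nu\rangle$ and $\langle\mathbf 1|$. Pushing $R_{i,i+1}(u_i-u_{i+1})$ through the triangle shows that $Z$ is symmetric.

The function $Z\prod_{i<j}(2+x_i+x_j)$ is a polynomial of degree at most $m$ in each variable. There are three reductions:
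\begin{itemize}
\item If $x_1x_2=1$, then $K_2R_{12}K_1=\pi_{12}$, and lines $1,2$ drop out.
\item If $x_1=1$, then $K_1=1$, and line $1$ drops out.
\item If $x_1=-1$, then $R_{1j}=1$, and line $1$ drops out with a factor $1-2\nu$.
\end{itemize}
In the first two cases, the crossings of the dropped lines act directly on $|\nu\rangle$. By symmetry, the reductions fix the polynomial at $m+1$ values of $x_1$, so they determine $Z$ inductively.

\emph{The Pfaffian.} Write $\sigma=\sigma(\nu)$ and
\[
A(x,y)=\frac{y-x}{1-xy}Z(x,y)=(y-x)\left[\frac1{1-xy}-\nu-\sigma\frac{(1-x)(1-y)}{2+x+y}\right].
\]
We claim that for even $m$
\begin{equation}\label{pf}
Z(x_1,\dots,x_m)=\prod_{i<j}\frac{1-x_ix_j}{x_j-x_i}\ \Pf[A(x_i,x_j)],
\end{equation}
and that the odd case is obtained by appending a variable equal to $1$.

The right side is symmetric. Since $A(x,1)=1-\nu+\nu x$ and $A(x,y)=O(x)$ as $x\to\infty$, it has the required denominators and degree. At $x_1x_2=1$, only the terms containing $A(x_1,x_2)$ survive, which gives the first reduction. The second holds by definition for even $m$, and follows from the first for odd $m$. The third follows from $A(x,-1)=-(1-2\nu)A(x,1)$ and $A(-1,1)=1-2\nu$. This proves (\ref{pf}).

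Letting all $x_i\to0$ gives $Z_m^2=\det[A_{ij}]_{0\le i,j<m}$ for even $m$, where $A_{ij}$ is the coefficient of $x^iy^j$.

\emph{Asymptotics.} Direct calculation gives
\begin{equation}\label{fac}
\frac{xA(x,y)}{1-x^2}=\frac1{1-xy}+\frac{2\sigma x(1-y)}{2+x+y}-\frac{1+\nu x(y-x)+\sigma x(1-x)(1-y)}{1-x^2}.
\end{equation}
Take the coefficient matrix of (\ref{fac}) with indices $0,\dots,m$. Its row $0$ vanishes. Its other rows are obtained from rows $0,\dots,m-1$ of $A$ by a unit triangular transformation. Put a $1$ in position $(0,m)$ and conjugate by $\diag((-1)^i)$. This gives
\[
Z_m^2=\det(1-4\sigma P+F).
\]
The matrix $F$ has bounded entries and at most three nonzero columns. Row $0$ of $P$ vanishes, and row $i\ge1$ lists the coefficients of $\frac{1+y}2(2-y)^{-i}$ up to order $m$.

Thus $P$ is a killed branching process with immigration, whose offspring law is geometric with mean $1$ and variance $2$. The binomial formula gives $\max_jP_{ji}\le C/\sqrt{i+1}$, so $\tr P^k\le C\sqrt m$ for all $k$. For fixed $k$, the local central limit theorem gives $(P^k)_{ii}\le(1+o(1))(4\pi ki)^{-1/2}$ as $i\to\infty$. Consequently, for $0\le4\sigma<1$,
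\[
\ln\det(1-4\sigma P)=-\sum_{k\ge1}\frac{(4\sigma)^k}k\tr P^k\ge-\big(\Li_{3/2}(4\sigma)+o(1)\big)\sqrt{m/\pi}.
\]

The ratio $Z_m^2/\det(1-4\sigma P)$ reduces to a determinant of order three. It is analytic in $\nu$ on $\{|4\sigma(\nu)|<1\}$, is locally bounded there uniformly in $m$, and equals $1$ at $\nu=0$. By Montel's theorem and the identity theorem, its maximum modulus on any fixed subinterval of $(0,1/2)$ stays bounded away from zero. Monotonicity in $\nu$ and $m$ now proves the proposition for $\nu<1/2$.

For $\nu=1/2$, apply Jensen's inequality $\bE2^{-N}\ge(\bE(1-\nu')^N)^{\ln2/|\ln(1-\nu')|}$ and let $\nu'\uparrow1/2$.
\end{proof}

\subsection{From the average to a typical circuit}

In light-cone coordinates the gates form a square lattice. An $r\times r$ square of gates is called a \emph{diamond}. It acts on $2r$ spins and has $2r-1$ layers. The \emph{Bloch vector} at a gate is the expectation, just before the gate, of the three Pauli operators on the span of $|01\rangle,|10\rangle$.

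\begin{lemma}\label{therm}
For any input state independent of the gates of a diamond, the Bloch vectors satisfy $\sum_j\E|\mathbf b_j|^2\le\epsilon_rr^2$. Here $\epsilon_r\to0$ as $r\to\infty$, uniformly in the state.
\end{lemma}
\begin{proof}
Split each layer into groups of $m\ge2$ adjacent gates, leaving out $O(rm)$ gates in total. Consider the averaged two-copy state of the $2r$ spins. Let $\omega$ be its marginal on the $2m$ spins of a group just before that layer, and let $\mathcal E$ average over the group.

Applying $\mathcal E$ increases the entropy of the full state by the relative entropy between its input and output. By data processing and Pinsker's inequality, this is at least $\frac12\|\omega-\mathcal E\omega\|_1^2$. The total increase is at most $4r\ln2$, so
\[
\sum_{\rm groups}\|\omega-\mathcal E\omega\|_1=O(r^{3/2}).
\]
The state $\omega$ is exactly invariant under the gates on the other $m-1$ bonds, which acted in the preceding layer. By finite dimensionality, $\|\omega-G\omega\|_1\le C_m\|\omega-\mathcal E\omega\|_1$.

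By Lemma \ref{gap}, $G$ is the average over all charge-conserving unitaries of the $2m$ spins. Each of the three Pauli operators $O$ is traceless in every charge sector. So $G(O\otimes O)$ vanishes unless both copies lie in the same sector, of dimension $d\ge2m$. In that case it equals $\frac{\tr O^2}{d^2-1}(\mathrm{SWAP}-1/d)$, which has norm at most $1/(2m-1)$. Since $\E|\mathbf b_j|^2=\sum_O\tr(\omega\,O\otimes O)$, we get
\[
\sum_j\E|\mathbf b_j|^2\le\frac{3r^2}{2m-1}+C_mr^{3/2}.
\]
Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
As in \cite{Hua19}, we bound $\Lambda_1$ by an overlap with a product state. The vector $\psi^\cS$ is obtained by projecting every cut gate onto $|00\rangle$, so it is a product across the cut. Multiply the $|00\rangle$ entries of all cut gates by a common phase $z$, which preserves the ensemble. The overlap of the resulting state with $\psi^\cS/\|\psi^\cS\|_2$ is a polynomial in $z$ with leading coefficient $\|\psi^\cS\|_2$. Jensen's formula gives
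\begin{equation}\label{jensen}
\E\ln\Lambda_1\ge\E\ln\|\psi^\cS\|_2^2 .
\end{equation}
By the light cone, this norm can be computed on the ring.

Fix a power of two $r$ and tile space-time by diamonds. Number the gates $1,\dots,J$ in a causal order that finishes one diamond before starting the next. Let $\phi_j$ be the state after $j$ gates, with the cut gates projected. Define a diagonal operator by
\[
w_j(\eta)=\bE\Big[1_{\text{cut gates after $j$ are empty}}\prod_{i>j}(1\pm a_i)^{1/2}\ \Big|\ \text{configuration $\eta$ after gate }j\Big]^2 ,
\]
where the product is over singly occupied gates, as in $\cL$. Put $M_j=\langle\phi_j|w_j|\phi_j\rangle$. Then $M_J=\|\psi^\cS\|_2^2$. Since $\bE\cL_0=1$, Cauchy--Schwarz gives
\begin{equation}\label{M0}
M_0\ge\bE[1_\cS\sqrt\cL]^2 .
\end{equation}
It remains to prove $\E\ln(M_J/M_0)\ge-o(\sqrt t)$.

\emph{One gate.} At a cut gate, $M_j=M_{j-1}$. Consider any other gate $j$, with bias $a$, and condition on the earlier gates. Only configurations with one particle in the gate change weight. For a configuration $\zeta$ of the other sites, let $\alpha_\pm$ be the values of $\sqrt{w_j}$ with this particle on the right and on the left. Put
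\[
u_\zeta=\tfrac12(\sqrt{1+a}\,\alpha_++\sqrt{1-a}\,\alpha_-),\qquad
v_\zeta=\tfrac12(\sqrt{1-a}\,\alpha_+-\sqrt{1+a}\,\alpha_-).
\]
Then $w_{j-1}=u_\zeta^2$ on both configurations, and
\[
\tfrac12(\alpha_+^2+\alpha_-^2)=u_\zeta^2+v_\zeta^2,\qquad
\tfrac12(\alpha_+^2-\alpha_-^2)=a(u_\zeta^2-v_\zeta^2)+2\sqrt{1-a^2}\,u_\zeta v_\zeta .
\]
Let $\mathbf m_\zeta$ be the unnormalized Bloch vector of the corresponding two components of $\phi_{j-1}$. Its length is their squared norm. Define
\[
V_j=\sum_\zeta\frac{v_\zeta^2|\mathbf m_\zeta|}{M_{j-1}},\qquad
\boldsymbol\beta_j=\sum_\zeta\frac{u_\zeta^2\mathbf m_\zeta}{M_{j-1}} .
\]
Since $\alpha_\pm\ge0$ and $a$ is small, $V_j\le2$. The Haar gate rotates all the $\mathbf m_\zeta$ by one uniform rotation. Hence
\[
M_j/M_{j-1}=1+V_j+\mathbf e\cdot\mathbf B,\qquad|\mathbf B|\le2\sqrt{V_j}+|a|(|\boldsymbol\beta_j|+V_j),
\]
where $\mathbf e$ is uniform on the sphere and $\mathbf B$ is determined by the earlier gates.

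Positivity gives $y:=|\mathbf B|/(1+V_j)\le1$. The conditional mean of $\ln(M_j/M_{j-1})$ is
\[
\ln(1+V_j)-\sum_{k\ge1}\frac{y^{2k}}{2k(2k+1)}\ \ge\ \ln(1+V_j)-\frac{y^2}6-\frac{y^4}7 ,
\]
because the coefficients sum to $1-\ln2<\frac16+\frac17$. First take $y=2\sqrt{V_j}/(1+V_j)$ and put $z=V_j/(1+V_j)$. Then $y^2=4z(1-z)$ and $\ln(1+V_j)\ge z+z^2/2$. The right side is at least
\[
z\big[\tfrac13+\tfrac76z-\tfrac{16}7z(1-z)^2\big]\ge z/7\ge V_j/21 ,
\]
where we used $z(1-z)^2\le\min(z,\frac4{27})\le\frac z2+\frac2{27}$. The actual $y$ exceeds this value by at most $d=|a|(|\boldsymbol\beta_j|+V_j)$, which costs at most $C(d\sqrt{V_j}+d^2)$. For large $t$, therefore,
\begin{equation}\label{step}
\E\ln(M_j/M_{j-1})\ge\E\big[V_j/30-Ca_j^2|\boldsymbol\beta_j|^2\big].
\end{equation}
We set $V_j=0$ at cut gates.

\emph{One diamond.} The vector $\boldsymbol\beta_j$ is the Bloch vector of the unit vector $\hat\phi_{j-1}=\sqrt{w_{j-1}/M_{j-1}}\,\phi_{j-1}$. The operator $w_{j-1}$ commutes with the gate $U_j$, and $|\alpha_\pm-u_\zeta|\le C(|v_\zeta|+|a_j|u_\zeta)$. Therefore
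\[
\|\hat\phi_j-U_j\hat\phi_{j-1}\|\le C(\sqrt{V_j}+|a_j|).
\]
At a cut gate the left side is zero, because $\hat\phi_{j-1}$ is already supported on the input $00$.

Compare $\hat\phi_j$ with the unitary evolution of its value at the start of the diamond. That value is independent of the gates in the diamond. Lemma \ref{therm} gives
\[
\sum_{j\in\rm diamond}\E|\boldsymbol\beta_j|^2\le2\epsilon_rr^2+C_r/t+C_r\sum_{j\in\rm diamond}\E V_j .
\]
Insert this into (\ref{step}) and use $a_j^2\le C/t$. For large $t$, the last sum is absorbed by the terms $V_j/30$.

A weak tilt has biased gates in $O(t^{3/2}/r^2)$ complete diamonds. It also has them in $O(\sqrt t)$ diamonds truncated by the initial or final time, each of which costs at most $C_r/t$. Hence
\[
\E\ln(M_J/M_0)\ge-C\epsilon_r\sqrt t-O_r(1),
\]
with $C$ independent of $r$. Letting $r\to\infty$ after $t\to\infty$, and using (\ref{jensen}) and (\ref{M0}), completes the proof.
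\end{proof}

\section*{Notes}

Theorem \ref{main} is specific to the Haar ensemble. The bound of \cite{Hua19} also covers nonrandom circuits that satisfy its diffusion hypothesis, and we say nothing new about those or about the conjecture made there for time-independent Hamiltonians. Our proof gives a rate for the lower tail of $R_\alpha$, but none for the upper tail or for the correction to the leading term. It does not address $\alpha\le1$.

\end{document}
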